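# Harmonic Statistical Gauge Fields and a Finite-Energy Composite Particle Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abelian flux attachment changes the statistics of particles at a high price. The gauge field has infinite energy in three dimensions and superextensive energy in two. We show that a non-Abelian statistical gauge field removes both defects, and we determine exactly when it can do so. Two statistics with $n$ components admit an exact duality, with a gauge-field bound independent of the particle number, if and only if their determinants agree. The gauge transformation is a harmonic map on configuration space and has no Dirac strings. A single qubit shared by all particles turns bosons into fermions in every dimension $d\ge2$, with $\sum_i\mathbf a_i^2\le3\sum_i\mathbf p_i^2$. We also treat anyons, particles with spin and lattice models.

***Introduction.*** In the plane, binding magnetic flux to a charged particle changes its exchange statistics [1]. Valentí-Rojas, Baker, Celi and Öhberg proposed that this mechanism persists in every dimension [2,3]. In their *composite particle duality*, bare particles coupled to a pure gauge $\mathbf a_i=\nabla_i\Phi$ are equivalent to composites with different statistics and no gauge field. The attached object is a kink, a vortex or a monopole for $d=1,2,3$.

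The duality is useful only if the bare Hamiltonian is under control, and here the Abelian construction is singular. In three dimensions the potential has Dirac strings, around which $\mathbf a^2$ is not integrable. In two dimensions the mean flux makes $\sum_i\mathbf a_i^2$ grow faster than the particle number $N$. We prove below that no Abelian gauge avoids either problem.

Several other routes to transmutation are known. Charges bound to monopoles can be fermions [4]. Huerta and Zanelli built a three-dimensional lattice Jordan–Wigner map from SU(2) hedgehogs [5], which is the closest precursor of our non-Abelian field. Chen and Kapustin obtained a local lattice duality using constrained gauge variables throughout the lattice [6]. Lundholm and Qvarfordt related the existence of a statistical gauge field for anyons to the triviality of a vector bundle [7]. More recently, fermionic states have been approximated uniformly by bosonic factors multiplying $dN+1$ fixed antisymmetric functions [8], and in energy norm using one such function [9]. These last two representations are not unitary. To our knowledge, none of these works gives a continuum duality whose gauge field is bounded uniformly in $N$.

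In this work we construct such a duality and show that our condition for it is necessary (see Table I). The main conclusions are the following.

*(i)* The only obstruction is the determinant of the exchange matrices.

*(ii)* For Bose–Fermi transmutation, one shared qubit is necessary and sufficient, whatever the number of particles.

*(iii)* The duality is exact, and does not require short-ranged interactions.

| Transmutation | Possible exactly when | Bound on the gauge field |
|---|---|---|
| bosons → fermions, $d\ge2$ | $n$ is even | $\sum\mathbf a_i^2\le3\sum\mathbf p_i^2$ for $n=2$ |
| bosons → anyons, $d=2$ | $e^{in\theta}=1$ | $Q\le(n^2-1)\sum\mathbf p_i^2$ |
| spin-$s$ bosons → spin-$s$ fermions, $d=3$, no register | $s$ is half-integer | $\sum\mathbf a_i^2\le C(2s+1)^{2/3}\sum\mathbf p_i^2$ |
| any $\rho_B\to\rho_C$ | $\det\rho_B=\det\rho_C$ | Eq. (4) |

*Table I. Dualities whose gauge-field bound has no explicit dependence on $N$. Here $n$ is the number of components of the wavefunction and $Q$ is defined in Eq. (2). The bounds hold as quadratic forms on composite states.*

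***Composite Particle Duality.*** Set $\hbar=2m=1$ and take $d,N\ge2$. Let $\Omega\subset\mathbb R^{dN}$ be the set of configurations without collisions and $\tilde\Omega$ its universal cover. The exchange group $G=\pi_1(\Omega/S_N)$ is the braid group for $d=2$. For $d\ge3$ it is $S_N$, and $\tilde\Omega=\Omega$.

A *statistics* is a representation $\rho:G\to U(n)$. Its wavefunctions obey $\Psi(gx)=\rho(g)\Psi(x)$. This covers spin, parastatistics and non-Abelian anyons. Spinless particles with exchange phase $e^{i\theta}$ that share one $n$-level register have $\rho=e^{i\theta}\mathbb 1_n$ on elementary exchanges. With $\delta_i=\min_{j\ne i}|\mathbf x_i-\mathbf x_j|$, write

$$T[\Psi]=\int_\Omega|\nabla\Psi|^2,\qquad D[\Psi]=\int_\Omega\sum_i\delta_i^{-2}|\Psi|^2 .$$

A *duality* between a bare statistics $\rho_B$ and a composite statistics $\rho_C$ is a map $W:\tilde\Omega\to U(n)$ such that

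$$W(gx)=\rho_C(g)\,W(x)\,\rho_B(g)^{-1}.\tag{1}$$

Then $\Psi_C=W\Psi_B$ is a unitary map between the two Hilbert spaces. We say that $W$ has *finite energy* if $W\in H^1_{\rm loc}$. Its statistical gauge field and the energy density of that field are

$$\mathbf a_i=iW^\dagger\nabla_iW,\qquad Q=\frac1n\sum_i\operatorname{tr}\mathbf a_i^2 .\tag{2}$$

Since $\mathbf p_i\Psi_C=W(\mathbf p_i-\mathbf a_i)\Psi_B$, every symmetric scalar potential $V$ satisfies

$$\mathcal H_B=\sum_i(\mathbf p_i-\mathbf a_i)^2+V=W^\dagger\Big(\sum_i\mathbf p_i^2+V\Big)W=W^\dagger\mathcal H_CW.\tag{3}$$

The duality of Ref. [2] is the case $n=1$. The problem is to find a $W$ for which $\mathbf a_i$ is small enough that the separate terms of $\mathcal H_B$ are controlled.

**Theorem 1.** *If $\det\rho_B=\det\rho_C$, there is an $SU(n)$-valued finite-energy duality with the following properties.*

*(a) $W$ is invariant under translations and dilations. It is smooth outside a closed set of Hausdorff codimension at least four, and $\sum_i\nabla_i\cdot\mathbf a_i=0$.*

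*(b) For a constant $\kappa_d$ depending only on $d$, and every $\chi\in H^1(\Omega)$,*

$$\int_\Omega Q|\chi|^2\le(n^2-1)\big(T[\chi]+\kappa_dD[\chi]\big).\tag{4}$$

*(c) If $\rho_B$ is trivial and $\rho_C$ is scalar, every composite wavefunction obeys*

$$\int_\Omega Q|\Psi|^2\le(n^2-1)\,T[\Psi].\tag{5}$$

*For $d\ge3$, parts (a) and (b) also hold with any subgroup of $S_N$ in place of $G$.*

**Theorem 2.** *Suppose that $\det\rho_B\ne\det\rho_C$.*

*(a) For $d\ge3$ there is no finite-energy duality.*

*(b) For $d=2$, write $\det\rho_C/\det\rho_B=e^{i\pi\beta_0}$ on an elementary exchange, with $0<|\beta_0|\le1$. If a finite-energy duality satisfies $\int Q|\Psi|^2\le C\,(T[\Psi]+D[\Psi])$ for all composite $\Psi$, then $C\ge c\,\beta_0^2N/n^2$, where $c>0$ is an absolute constant.*

These two theorems are our main result. Eq. (4) applies to any wavefunction by taking $\chi=|\Psi|$, since $|\nabla|\Psi||\le|\nabla\Psi|$. For $d\ge3$, Hardy's inequality gives $D\le4(N-1)(d-2)^{-2}\,T$. Hence $W$ and $W^\dagger$ both preserve finite kinetic energy, and Eq. (3) holds on the ordinary form domains.

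The field also has no strings. For $d=2,3$ the singular set has dimension at most $dN-4<d(N-1)$, so its projection onto the coordinates of any $N-1$ particles has measure zero. For almost every position of those particles, the remaining one therefore sees a field that is smooth away from them.

***A Simple Dual Model.*** Consider spinless bosons and fermions sharing one qubit, so that $\rho_B=\mathbb 1_2$ and $\rho_C=\mathrm{sgn}\cdot\mathbb 1_2$. The determinants agree. A traceless Hermitian $2\times2$ matrix squares to a scalar, so $\sum_i\mathbf a_i^2=Q\,\mathbb 1_2$. Eq. (5) becomes

$$\Big\langle\sum_i\mathbf a_i^2\Big\rangle\le3\,\Big\langle\sum_i\mathbf p_i^2\Big\rangle\tag{6}$$

in every fermionic state, for all $N$ and all $d\ge2$. The triangle inequality then gives

$$\tfrac12T[\Psi_C]\le T[\Psi_B]+\int Q|\Psi_B|^2\le(7+2\sqrt3)\,T[\Psi_C].\tag{7}$$

The gauge-field energy is thus extensive whenever the fermionic kinetic energy is. Theorem 2 with $n=1$ shows that the qubit cannot be dropped.

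For two particles in three dimensions the field is explicit. With $\mathbf r=\mathbf x_1-\mathbf x_2$, the construction below minimises the energy of an odd map from the sphere of directions $\hat{\mathbf r}$ to $SU(2)\cong S^3$. Odd functions on $S^2$ obey $\int|\nabla f|^2\ge2\int f^2$, with equality for linear functions. A minimiser is therefore

$$W=i\,\boldsymbol\sigma\cdot\hat{\mathbf r},\qquad\mathbf a_1=-\mathbf a_2=\frac{\mathbf r\times\boldsymbol\sigma}{r^2},\qquad Q=\frac4{r^2}.$$

For general $N$ in $d=3$, the monopole law is replaced by a half-integer Chern–Simons number, familiar from the statistics of skyrmions [10]. Fix the centre of mass of one pair and the positions of all other particles. Let the separation $\mathbf r$ of the pair run over a sphere that avoids collisions and singular points. Extend $W$ smoothly over the enclosed ball and set $w=\frac1{24\pi^2}\int\operatorname{tr}(W^\dagger dW)^3$. Then

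$$w\in\tfrac12+\mathbb Z .$$

Indeed, $-W(-\mathbf r)$ is a second extension, and its integral is $-w$. Gluing the two gives an odd map $S^3\to S^3$ of degree $\pm2w$, and odd maps have odd degree by Borsuk's theorem.

The constant in Eq. (6) is within a factor of three of the best possible, even with a larger register. Suppose that $\int Q|\Psi|^2\le C\,T[\Psi]$ for all fermionic $\Psi$, with $C<1$. Take a normalised real symmetric $\chi\in C_c^\infty(\Omega)$ with all particles in the unit cube. Summing the inequality over the antisymmetric functions $\chi W_{ab}$ gives

$$(1-C)\Big(T[\chi]+\int Q\chi^2\Big)\le T[\chi].$$

The second bracket is at least the free Fermi energy in the cube, which is of order $N^{1+2/d}$. On the other hand, $T[\chi]$ can be taken arbitrarily close to $\pi^2dN$. So no constant below $1$ works for all $N$.

***Variational Origin.*** We now prove Theorem 1. The idea is to minimise the gauge-field energy over all dualities, as one does for the minimal Coulomb gauge in Yang–Mills theory [11]. Averaging the second variation over constant matrices is a classical tool for harmonic maps into spheres [12,13] and into $SU(n)$ [14]. Its connection with eigenvalue problems is developed in Ref. [15]. Our observation is that, under the twisting (1), the admissible test functions are the composite wavefunctions themselves.

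*Step 1: the variational problem.* Let $S\subset\Omega$ consist of the configurations with zero centre of mass and $|x|=1$, so that $\Omega\cong\mathbb R^d\times(0,\infty)\times S$. Put $M=S/S_N$. Because the determinants agree, $SU(n)$-valued maps obeying Eq. (1) on the cover of $S$ are the sections of a flat bundle over $M$ with fibre $SU(n)$.

This bundle has an $H^1_{\rm loc}$ section, by the following standard construction [16]. Triangulate $M$. Since $SU(n)$ is connected and simply connected, there is a locally Lipschitz section on the 2-skeleton. Extend it successively over the simplices of dimension $j\ge3$, keeping it constant along rays from their barycentres. Each extension has finite energy because $\int_0^1r^{j-3}dr<\infty$, and the traces agree on common faces.

The open sets $M_k=\{\min_i\delta_i>1/k\}$ are relatively compact and exhaust $M$. Let $W_k$ minimise

$$E[W]=\int_{M_k}|\nabla W|^2=n\int_{M_k}Q$$

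among $H^1$ sections, with no boundary condition. A minimiser exists by the direct method. A minimising sequence has a subsequence converging weakly and almost everywhere, and this preserves the constraints.

*Step 2: the second variation.* Drop the index $k$ and put $\omega=W^\dagger\nabla W$. Use the inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}A^\dagger B$ on complex $n\times n$ matrices, and let $\Pi$ be the orthogonal projection onto $\mathfrak{su}(n)$.

Let $X$ be a bounded $\mathfrak{su}(n)$-valued $H^1$ field with $X(gx)=\rho_B(g)X(x)\rho_B(g)^{-1}$. Then $We^{tX}$ is a competitor. Its gradient has the same norm as

$$\omega+(\nabla e^{tX})e^{-tX}=\omega+t\nabla X+\tfrac12t^2[X,\nabla X]+O(t^3|\nabla X|).$$

Minimality therefore gives

$$\int\langle\omega,\nabla X\rangle=0,\qquad\int\Big(|\nabla X|^2+\langle\omega,[X,\nabla X]\rangle\Big)\ge0 .\tag{8}$$

We choose $X=\Pi(\varphi\,W^\dagger A)$, where $A$ is a constant matrix and $\varphi$ is a Lipschitz function with compact support over $M_k$. This is admissible in two situations.

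- **Local.** The function $\varphi$ is supported in a *chart*, meaning an open set that lifts to the universal cover and is disjoint from its images under non-trivial permutations. We define $X$ on one lift and extend it by equivariance.
- **Global.** We are in case (c) and $\varphi$ has the composite statistics. Then $\varphi W^\dagger$ is invariant under $G$.

Now sum the integrand in the inequality (8) over a real orthonormal basis of matrices $A$. Fix a point and a direction $\partial$, and let $\omega$ denote the component in that direction. Write $\varphi=|\varphi|e^{i\gamma}$ and $B=e^{i\gamma}W^\dagger A$, which also runs over an orthonormal basis. Then

$$X=|\varphi|\,\Pi(B),\qquad\partial X=\Pi(ZB),\qquad Z=e^{-i\gamma}\partial\varphi\,\mathbb 1-|\varphi|\,\omega .$$

The sum is the trace of a quadratic form in $B$, so it does not depend on the basis. Choose one containing an orthonormal basis $\tau_b$ of $\mathfrak{su}(n)$. The Casimir identities are

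$$\sum_b\tau_b\tau_b^\dagger=\frac{n^2-1}n\,\mathbb 1,\qquad\sum_b|[\omega,\tau_b]|^2=2n|\omega|^2 .$$

Using the first of them and $\operatorname{tr}\omega=0$,

$$\sum_B|\partial X|^2=\sum_b|Z^\dagger\tau_b|^2=\frac{n^2-1}n\Big(n|\partial\varphi|^2+|\varphi|^2|\omega|^2\Big).\tag{9}$$

Only $B=\tau_b$ contributes to the commutator term. For a complex scalar $z$ we have $\Pi(z\tau_b)=(\operatorname{Re}z)\tau_b$, which commutes with $\tau_b$. We also have $\Pi(\omega\tau_b)=\frac12[\omega,\tau_b]$. Hence

$$\sum_B\langle\omega,[X,\partial X]\rangle=-\frac{|\varphi|^2}2\sum_b|[\omega,\tau_b]|^2=-n|\varphi|^2|\omega|^2 .\tag{10}$$

The sum of Eqs. (9) and (10) is $(n^2-1)|\partial\varphi|^2-|\varphi|^2|\omega|^2/n$. Summing over directions and using Eq. (8), we obtain in both situations

$$\int Q|\varphi|^2\le(n^2-1)\int|\nabla\varphi|^2 .\tag{11}$$

The dimension of configuration space has not entered. This is why the bound is uniform in $N$.

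*Step 3: the limit and its regularity.* The local form of Eq. (11) bounds the energy of $W_k$ on each compact subset of $M$, uniformly for large $k$. Luckhaus's compactness theorem states that energy minimisers into a compact manifold with locally bounded energies have a subsequence converging strongly in $H^1_{\rm loc}$ to a local minimiser [17]. Call the limit $W$. It satisfies Eq. (11) and the equation $\operatorname{div}\omega=0$ from Eq. (8).

Minimising maps are stable and stationary. Krantz proved that stable stationary harmonic maps into $SU(n)$ are smooth outside a closed set of codimension at least four [18]. For minimisers into $SU(2)$ this is due to Schoen and Uhlenbeck [13].

Extend $W$ to $\tilde\Omega$ by translation and dilation invariance. This proves (a). At distance $r$ from the centre of mass we have $Q=r^{-2}Q|_S$ and $|\nabla\varphi|^2\ge r^{-2}|\nabla_S\varphi|^2$. Applying Eq. (11) on each copy of $S$ and integrating shows that it holds on $\Omega$, in both its local and global forms.

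The collision set has codimension $d\ge2$ and hence zero capacity. Truncation and cutoffs therefore approximate any $H^1$ wavefunction by compactly supported ones of no larger modulus. By Fatou's lemma, it suffices to prove (b) and (c) for Lipschitz functions with compact support in $\Omega$. The global form of Eq. (11), applied to each component, now gives (c).

*Step 4: localisation.* Fix a smooth real radial function $b$ on $\mathbb R^d$, supported in $|z|\le1/4$, with $\|b\|_2=1$. For $y\in\mathbb R^{dN}$ define

$$\phi_y(x)=\prod_i\delta_i(x)^{-d/2}\,b\Big(\frac{\mathbf y_i-\mathbf x_i}{\delta_i(x)}\Big).$$

This function is supported in $O_y=\{x\in\Omega:|\mathbf x_i-\mathbf y_i|<\delta_i(x)/2\text{ for all }i\}$. The open balls of radius $\delta_i/2$ around the particles are disjoint, which has two consequences. First, the straight segment from any $x\in O_y$ to $y$ stays in $\Omega$, so $O_y$ lifts to $\tilde\Omega$. Second, no non-trivial permutation of such an $x$ lies in $O_y$. Thus $O_y$ is a chart.

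Each factor of $\phi_y$ is normalised in $\mathbf y_i$, so $\int\phi_y^2\,dy=1$ and $\int\phi_y\nabla\phi_y\,dy=0$. For the same reason, cross terms between different factors vanish in $\int|\nabla\phi_y|^2dy$. Using $|\nabla\delta_i|^2=2$ almost everywhere and the evenness of $b$, we find

$$\int|\nabla\phi_y|^2dy=\kappa_d\sum_i\delta_i^{-2},\qquad\kappa_d=\|\nabla b\|_2^2+2\,\big\|z\cdot\nabla b+\tfrac d2b\big\|_2^2 .$$

Apply the local form of Eq. (11) to $\varphi=\chi\phi_y$ and integrate over $y$. The result is Eq. (4). For $d\ge3$, nothing changes if $S_N$ is replaced by a subgroup. ∎

***The Determinant Obstruction.*** To prove Theorem 2, let $W$ be any finite-energy duality. An $H^1_{\rm loc}$ map from a simply connected manifold to the circle has a real $H^1_{\rm loc}$ lift [19]. We may therefore write $\det W=e^{i\Phi}$ on $\tilde\Omega$.

By Eq. (1), the function $\Phi(gx)-\Phi(x)$ takes values in a coset of $2\pi\mathbb Z$. Being in $H^1_{\rm loc}$, it equals a constant $h(g)$. The map $h:G\to\mathbb R$ is a homomorphism, and $e^{ih}=\det\rho_C/\det\rho_B$. For $d\ge3$ the group $G$ is finite, so $h=0$ and the determinants agree. This proves (a).

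For $d=2$ all elementary exchanges are conjugate. Thus $h$ takes a common value $\pi\beta$ on them, with $\beta\in\beta_0+2\mathbb Z$ and hence $|\beta|\ge|\beta_0|$. A full rigid rotation $R_\vartheta x$, $0\le\vartheta\le2\pi$, is a braid of $N(N-1)$ positive exchanges. Along almost every such orbit, $\Phi$ therefore changes by $\pi\beta N(N-1)$. The orbit has length $2\pi|x|$, and $|\nabla\Phi|^2=|\operatorname{tr}\omega|^2\le n^2Q$. The Cauchy–Schwarz inequality gives

$$\frac1{2\pi}\int_0^{2\pi}Q(R_\vartheta x)\,d\vartheta\ge\frac{\beta_0^2N^2(N-1)^2}{4n^2|x|^2}.\tag{12}$$

Choose $N$ distinct sites in $\{0,\dots,\lceil\sqrt N\rceil-1\}^2$. Confine one particle to each site with a fixed smooth bump of radius $1/4$, multiply by a constant unit vector, and extend by the statistics $\rho_C$. After normalisation, this state has $T+D\le c_1N$ for an absolute constant $c_1$, and $|x|^2\le4N^2$ on its support. Its rotated copies have the same properties. Averaging the assumed inequality over these copies and using Eq. (12) yields

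$$\frac{\beta_0^2(N-1)^2}{16n^2}\le C\,c_1N .$$

This proves (b). ∎

For bosons and anyons sharing an $n$-level register, the ratio of determinants is $e^{in\theta}$. An $N$-independent bound therefore exists exactly when $e^{in\theta}=1$. The smallest such register has two levels for fermions, four for semions ($\theta=\pi/2$) and six for $\theta=\pi/3$.

***Particles with Spin.*** The spins of the particles can take the place of the register. Let $q=2s+1$, let $\rho_B$ permute the factors of $(\mathbb C^q)^{\otimes N}$, and put $\rho_C=\mathrm{sgn}\cdot\rho_B$. The constant in Theorem 1 would now grow with $N$, but a block decomposition avoids this.

**Theorem 3.** *For $d\ge3$, a finite-energy duality between spin-$s$ bosons and spin-$s$ fermions exists if and only if $s$ is half-integer. It can then be chosen to have the properties of Theorem 1(a) and to satisfy*

$$\sum_i\|\mathbf a_i\Psi_B\|^2\le3\big(T[\Psi_C]+\kappa_dD[\Psi_C]\big).\tag{13}$$

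*For $d=3$ the right-hand side is at most $Cq^{2/3}\,T[\Psi_C]$, with $C$ an absolute constant.*

*Proof.* The ratio of determinants is $\mathrm{sgn}^{q^N}$, so Theorem 2 excludes odd $q$.

For even $q$, the reversal $(m_1,\dots,m_N)\mapsto(-m_1,\dots,-m_N)$ has no fixed point and commutes with permutations. It groups the spin basis into pairs $\alpha$, which span two-dimensional blocks permuted by $S_N$. The stabiliser $\Gamma_\alpha$ acts on its block by a representation $\rho_\alpha$. Since the block is two-dimensional, $\det(\mathrm{sgn}\cdot\rho_\alpha)=\det\rho_\alpha$.

For one block in each orbit, Theorem 1 applied to $\Gamma_\alpha$ gives an $SU(2)$-valued duality $W_\alpha$. Define the other blocks by

$$W_{g\alpha}(gx)=\mathrm{sgn}(g)\,\rho_B(g)\,W_\alpha(x)\,\rho_B(g)^{-1}.$$

This is consistent because $W_\alpha$ obeys Eq. (1) for $\Gamma_\alpha$. Then $W=\bigoplus_\alpha W_\alpha$ is a duality, and $\sum_i\mathbf a_i^2=\bigoplus_\alpha Q_\alpha\mathbb 1_2$. Each $Q_\alpha$ satisfies Eq. (4) with $n=2$. Take $\chi$ to be the modulus of the $\alpha$ block of $\Psi_C$, which equals that of $\Psi_B$, and sum over $\alpha$. This gives Eq. (13).

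The last claim follows from the Lieb–Yau inequality [20]. It states that $D\le c_2\,q^{2/3}T$, with $c_2$ absolute, for fermions with $q$ spin states in $\mathbb R^3$. ∎

***Lattice Version.*** Consider $N$ spinless fermions on any finite graph, with hopping amplitudes $t_{jk}\ge0$ and any interaction $V$ that depends only on the occupations. Label the basis states by their sets $I$ of occupied sites. A hop $I\to J$ has matrix element $-t_{IJ}s_{IJ}$, where $s_{IJ}=\pm1$ is the Jordan–Wigner sign.

Add one shared qubit and set $\Psi_C(I)=W_I\Psi_B(I)$, with $W_I\in SU(2)$. The model becomes one of hard-core bosons with the same $V$ and with density-dependent Peierls matrices $P_{IJ}=s_{IJ}W_I^\dagger W_J$. Define

$$Q(I)=\frac12\sum_Jt_{IJ}\|\mathbb 1-P_{IJ}\|^2,\qquad K=\sum_{\langle jk\rangle}t_{jk}(c_j-c_k)^\dagger(c_j-c_k),$$

where $\|\cdot\|$ is the operator norm and $K$ is the lattice kinetic energy.

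**Theorem 4.** *The matrices $W_I$ can be chosen, independently of $V$, so that $Q\le3K$ on the fermionic Hilbert space.*

*Proof.* The calculation is of a type used for synchronisation problems on graphs [21]. Identify $W_I$ with a unit vector $u_I\in\mathbb R^4$ and put $c_{IJ}=s_{IJ}\,u_I\cdot u_J$. Then $Q(I)=\sum_Jt_{IJ}(1-c_{IJ})$. Choose the $u_I$ to minimise $\sum_{\langle IJ\rangle}t_{IJ}|u_I-s_{IJ}u_J|^2$. For tangent vectors $v_I$, the second variation gives

$$\sum_{\langle IJ\rangle}t_{IJ}|v_I-s_{IJ}v_J|^2\ge\sum_IQ(I)|v_I|^2 .$$

Take $v_I=\varphi_I\big(e-(e\cdot u_I)u_I\big)$ with $\varphi$ real, and sum over an orthonormal basis of vectors $e$. The right-hand side becomes $3\sum_IQ(I)\varphi_I^2$. On the left, the coefficient of $t_{IJ}$ becomes

$$3(\varphi_I-s_{IJ}\varphi_J)^2+2s_{IJ}\varphi_I\varphi_J(1-c_{IJ}^2)\le3(\varphi_I-s_{IJ}\varphi_J)^2+2(1-c_{IJ})(\varphi_I^2+\varphi_J^2).$$

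The last term sums to $2\sum_IQ(I)\varphi_I^2$. Hence

$$\sum_IQ(I)\varphi_I^2\le3\sum_{\langle IJ\rangle}t_{IJ}(\varphi_I-s_{IJ}\varphi_J)^2\le3\langle\varphi,K\varphi\rangle .$$

The final inequality holds because doubly occupied bonds contribute non-negatively to $K$. Apply this to the real and imaginary parts of each component of $\Psi_C$. ∎

In the free Fermi sea on a large hypercubic lattice at small filling $\nu$, the kinetic energy per particle is $O(t\nu^{2/d})$. The mean-square distance of the Peierls matrices from the identity is therefore $O(\nu^{2/d})$. By contrast, a negative Jordan–Wigner sign is at distance $2$ from the identity at any filling.

***Conclusions.*** The composite particle duality can be made exact and string-free in every dimension $d\ge2$, with a gauge-field bound independent of $N$. This is possible precisely when the bare and composite statistics have the same determinant. Non-trivial Abelian attachment never meets this condition. One shared qubit meets it for Bose–Fermi transmutation, and half-integer spin meets it with no additional degree of freedom.

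The construction has limitations. Like a Jordan–Wigner string, $W$ depends on the positions of all particles, and we have no closed form for it when $N>2$. Interactions that act on the register or on the spins are conjugated by $W$ and so change form. The constant $n^2-1$ is uniform in $N$ only at fixed $n$, which leaves open a uniform bound for non-Abelian statistics whose dimension grows with $N$. Finally, we know only that the best constant in Eq. (6) lies between $1$ and $3$.
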